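# Sharp Minimax Constants for the Projection-Averaging Two-Sample Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Balakrishnan and Wasserman showed that their projection-averaged Cramér–von Mises (CvM) permutation test attains the minimax separation rate $m^{-1/2}+n^{-1/2}$, up to unspecified factors depending on the error probabilities $\alpha$ and $\zeta$. We determine the separation itself. Explicit finite-sample bounds show that it is asymptotic to
$$\frac1\pi\sqrt{\frac1m+\frac1n}\,\Big(\sqrt{2\log(1/\alpha)}+\sqrt{2\log(1/\zeta)}\Big)$$
whenever $1\ll\log\{1/(\alpha\zeta)\}\ll\min(m,n)$, and that the CvM test attains this constant. We then find the first-order minimax separation as $\alpha\zeta\to0$ with no restriction on the sample sizes or the dimension. The CvM test attains it at every level if $\log(1/\zeta)=o(\min(m,n))$, but can fail to do so otherwise. At level $0.05$ and power $0.8$, the CvM test is asymptotically within $1.1\%$ of minimax, uniformly in the dimension.

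## 1 Introduction

Suppose that $X_1,\dots,X_m\sim P$ and $Y_1,\dots,Y_n\sim Q$ are independent observations in $\mathbb R^d$, and consider testing
$$H_0:P=Q\quad\text{versus}\quad H_1:P\ne Q.$$
Let $\lambda$ be the uniform probability measure on $\mathbb S^{d-1}$. Write $P_\beta,Q_\beta$ for the laws of $\beta^\top X,\beta^\top Y$, and $F_\beta,G_\beta$ for their distribution functions. Kim, Balakrishnan and Wasserman (2020), henceforth KBW, introduced the multivariate CvM-distance
$$W_d^2(P,Q)=\int_{\mathbb S^{d-1}}\int_{\mathbb R}(F_\beta-G_\beta)^2\,dH_\beta\,d\lambda(\beta),\tag{1}$$
where $H_\beta$ is a fixed mixture of $F_\beta$ and $G_\beta$. We keep their standing assumption that the population distribution functions $F_\beta,G_\beta$ are continuous for almost all $\beta$. Their test $\phi_{\rm CvM}$ rejects when
$$U=\frac1{(m)_2(n)_2}\sum_{i\ne i'}\sum_{j\ne j'}\Big\{\frac13-\frac{\mathsf{Ang}(X_i-Y_j,X_{i'}-Y_j)+\mathsf{Ang}(Y_j-X_i,Y_{j'}-X_i)}{2\pi}\Big\}$$
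exceeds the $1-\alpha$ quantile of its permutation distribution.

The separation of a test $\phi$ is
$$\epsilon(\phi)=\inf\Big\{\epsilon:\ \mathbb P(\phi=0)\le\zeta\text{ whenever }W_d(P,Q)\ge\epsilon\Big\}.$$
Let $\epsilon^*$ be the infimum of $\epsilon(\phi)$ over level $\alpha$ tests, and put $\epsilon_{\rm CvM}=\epsilon(\phi_{\rm CvM})$. Since $W_d^2\le1/3$, we have $\epsilon^*\le\epsilon_{\rm CvM}\le1/\sqrt3$.

The minimax theorem of KBW (Theorems 4.1 and 4.2 of the arXiv version) says that both quantities have order $m^{-1/2}+n^{-1/2}$ for fixed $\alpha,\zeta$. Its upper bound uses Chebyshev's inequality and so grows polynomially in $1/\alpha$ and $1/\zeta$. The theorem leaves open how large $\epsilon^*$ is and how much the CvM test loses. These two questions are the subject of this paper.

### 1.1 Summary of our results

Throughout, $m,n\ge2$ and $0<\alpha,\zeta\le1/3$, and we put
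$$\tau=\sqrt{1/m+1/n},\qquad s_\alpha=\sqrt{2\log(1/\alpha)},\qquad s=s_\alpha+s_\zeta.$$

- **Tail bounds** (Section 2): The permutation distribution of the CvM-statistic satisfies a sub-Gaussian inequality with the best possible exponent, for every data set in every dimension.

- **Sharp constant** (Section 3): For all $m,n,d,\alpha,\zeta$,
$$\frac\tau\pi\,(s-8)_+(1-\tau s)_+\ \le\ \epsilon^*\ \le\ \epsilon_{\rm CvM}\ \le\ \frac\tau\pi\cdot\frac{s+4}{(1-8\tau s_\zeta)_+}.$$

- **Full range** (Section 4): As $\alpha\zeta\to0$, uniformly in $m,n,d$, the separation $\epsilon^*$ is asymptotic to the value of a univariate variational problem. The CvM test attains this value if $\log(1/\zeta)=o(m\wedge n)$. This condition cannot be dropped.

- **Fixed error probabilities** (Section 5): For $\alpha=0.05$ and $\zeta=0.2$, both $\epsilon^*$ and $\epsilon_{\rm CvM}$ eventually lie between $2.80\,\tau/\pi$ and $2.83\,\tau/\pi$, however the dimension grows.

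### 1.2 Literature review

Work following KBW has concentrated on rates. Kim, Balakrishnan and Wasserman (2022) developed a general power analysis of permutation tests. Kim and Schrab (2023) obtained the minimax rate in the maximum mean discrepancy, including its logarithmic dependence on the error probabilities. Maillard and Saumard (2026) gave further separation bounds for permutation tests, and Banerjee and Ghosh (2022) proved an analogue of the KBW theorem for the ball divergence. We know of no sharp constant for the distance (1) in dimension $d>1$.

The closest work on constants concerns the classical statistics. Ermakov (1993, 1995) proved asymptotic minimaxity of Kolmogorov and omega-square type tests for large and moderate deviations of the error probabilities. The role of $\pi^2$ and of cosine alternatives is also familiar from Bahadur efficiency (Nikitin, 1995). The univariate first-order content of Corollary 3.1 belongs to that line of work. The contribution of Section 3 is a finite-sample bound for the multivariate permutation test, free of the dimension and of the ratio $m/n$.

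Section 4 builds on the finite-alphabet tests of Hoeffding (1965) and Gutman (1989); see Grootveld, Chen and Gandikota (2026) for a recent treatment. It also uses a maximum over partitions, as in Heller et al. (2016). Deriving concentration of empirical distribution functions from a logarithmic Sobolev inequality is a known method (e.g. Bobkov and Götze, 2010). Section 5 relies on a comparison theorem of Bakirov (1995) and a coupling of Hájek (1960).

**Outline.** Section 2 gives the tail bounds, and Section 3 deduces the sharp constant. Sections 4 and 5 treat arbitrarily small and fixed error probabilities. The longer proofs are in the appendices.

**Notation.** We write $N=m+n$, $(m)_2=m(m-1)$, and $\mathsf{Ang}$ for the angle between two vectors. Hats denote empirical laws and distribution functions. The symbol $\mathbb P_\varpi$ refers to random relabelling of the pooled sample. The variables $\xi_1,\xi_2,\dots$ are independent standard normal, with distribution function $\Phi$, density $\varphi$ and upper quantiles $z_\alpha$. We set $\mathcal H=L^2(\mathbb S^{d-1}\times[0,1],\lambda\otimes dt)$. The binary entropy is $\mathsf h$, and $\mathsf{KL}$ is the Kullback–Leibler divergence.

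## 2 Dimension-Free Tail Bounds

We begin with a form of the distance that also applies to empirical laws. For laws $P,Q$ on $\mathbb R$ with no common atom, and with distribution functions $F,G$, define
$$w^2(P,Q)=\int F^2\,dG+\int G^2\,dF-\frac23.$$

**Lemma 2.1.** *Let $f$ be the distribution function of $G(X)$, where $X\sim P$.*

*(a) We have $w^2=\int_0^1(f(t)-t)^2dt$ and $\frac13-w^2=\int F(1-F)\,dG+\int G(1-G)\,dF$.*

*(b) If $F,G$ are continuous, then $w^2=\int(F-G)^2dH$ for every mixture $H$ of $F$ and $G$, and $\|F-G\|_\infty^3\le3w^2$.*

*(c) For two such pairs, $|w^2(P,Q)-w^2(\tilde P,\tilde Q)|\le3\|F-\tilde F\|_\infty+3\|G-\tilde G\|_\infty$.*

*Proof.* Since there is no common atom, $f=F\circ G^{-1}$ almost everywhere. Thus $\int f^2dt=\int F^2dG$, while $2\int tf\,dt=1-\int G^2dF$. Together with $\int F\,dG+\int G\,dF=1$, this gives (a).

For continuous laws, (a) and symmetry give $w^2=\int(F-G)^2dG=\int(F-G)^2dF$. If $F(x)>G(x)$, then $f(t)-t\ge F(x)-t$ on $[G(x),F(x)]$, so $w^2\ge(F(x)-G(x))^3/3$. The opposite sign is symmetric. Part (c) follows by integration by parts. ∎

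Hence $W_d^2=\int w^2(P_\beta,Q_\beta)\,d\lambda$. We use this formula to define $W_d$ when one or both arguments are empirical, and put $V=W_d(\hat P,\hat Q)$.

**Lemma 2.2.** *If $\mathbb P_\varpi(V>v)\le\alpha$, then $\phi_{\rm CvM}$ rejects whenever $V>v+2\tau^2$. If $m=n$, then $U$ is an increasing function of $V$.*

*Proof.* Escanciano's (2006) identity states that $\lambda\{\beta:\beta^\top u\le0,\ \beta^\top u'\le0\}=\frac12-\frac1{2\pi}\mathsf{Ang}(u,u')$ for nonzero $u,u'$. It gives
$$U=V^2-\int\Big\{\frac{\int\hat F_\beta(1-\hat F_\beta)\,d\hat G_\beta}{m-1}+\frac{\int\hat G_\beta(1-\hat G_\beta)\,d\hat F_\beta}{n-1}\Big\}d\lambda.$$
The claim for $m=n$ follows from Lemma 2.1(a).

In general, $|f(1-f)-t(1-t)|\le|f-t|$, so each inner integral is within $w(\hat P_\beta,\hat Q_\beta)$ of $1/6$. With $\kappa=\frac1{m-1}+\frac1{n-1}\le2\tau^2$, we get $|U-V^2+\kappa/6|\le\kappa V$. Therefore $(U+\kappa/6+\kappa^2/4)^{1/2}$ is within $\tau^2$ of $V$ for every labelling. ∎

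### 2.1 The Permutation Distribution

The first bound controls the critical value.

**Theorem 2.1** (Permutation tail). *For any $N$ distinct points of $\mathbb R^d$ and any $x>0$,*
$$\mathbb P_\varpi\Big(V>\frac{\tau x}{\pi}+\frac\tau{\sqrt3}+\tau^2\Big)\le2e^{-x^2/2}.$$

*Proof.* Let $V_1$ be the statistic computed from two samples drawn from the uniform law $\mathsf U$ on $[0,1]$. Put
$$\Psi=w(\hat P,\mathsf U)+w(\hat Q,\mathsf U)=\|\hat F^{-1}-\mathrm{id}\|_2+\|\hat G^{-1}-\mathrm{id}\|_2.$$
This function of the $N$ observations is $\tau$-Lipschitz for the Euclidean norm. Since $\mathbb E\,w^2(\hat P,\mathsf U)=1/(6m)$, we have $\mathbb E\Psi\le\tau/\sqrt3$.

The law $\mathsf U$ satisfies $\mathrm{Ent}(g^2)\le2\pi^{-2}\int g'^2$ (Émery and Yukich, 1987; Ghang, Martin and Waruhiu, 2014). Tensorization and Herbst's argument (Ledoux, 2001, Chapter 5) give, for $\theta>0$,
$$\log\mathbb Ee^{\theta\Psi}\le\theta\tau/\sqrt3+\theta^2\tau^2/(2\pi^2).$$

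Let $\mathcal L$ be the sequence of labels of the ordered pooled sample. Given $\mathcal L$, the observation of pooled rank $k$ has mean $k/(N+1)$. Hence
$$(N+1)\,\mathbb E[\hat F^{-1}(t)-t\mid\mathcal L]=n\{\hat G(\hat F^{-1}(t))-t\}+\{\lceil mt\rceil-(m+1)t\}.$$
The last bracket lies in $[-1,1]$. Taking $L^2$ norms gives $nV_1\le(N+1)\mathbb E[w(\hat P,\mathsf U)\mid\mathcal L]+1$. Adding the symmetric inequality, we obtain
$$V_1\le\mathbb E[\Psi\mid\mathcal L]+3/N\le\mathbb E[\Psi\mid\mathcal L]+\tau^2.$$

Now return to the given points. For almost every $\beta$, the permutation law of $w(\hat P_\beta,\hat Q_\beta)$ is the law of $V_1$. The function $u\mapsto\cosh(\theta\sqrt u)$ is convex, so Jensen's inequality gives
$$\mathbb E_\varpi\cosh(\theta V)\le\mathbb E\cosh(\theta V_1)\le e^{\theta\tau^2}\mathbb Ee^{\theta\Psi}.$$
Apply Markov's inequality with $\theta=\pi x/\tau$. ∎

### 2.2 The Distribution under Alternatives

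The second bound controls the type II error. It is proved in Appendix B.1.

**Theorem 2.2** (Lower tail). *For all $P,Q$ and all $y>0$,*
$$\mathbb P\Big(V\le(1-8\tau y)\,W_d(P,Q)-\frac{\tau y}\pi\Big)\le e^{-y^2/2}.$$

## 3 Sharp Minimax Optimality

### 3.1 Lower Bound

A *configuration* is a quintuple $(H,P',Q',P,Q)$ of continuous laws on $\mathbb R$. Its *value* is $w(P,Q)$. With
$$K(P',Q'\mid P,Q)=m\,\mathsf{KL}(P'\|P)+n\,\mathsf{KL}(Q'\|Q),$$
its *null cost* is $K(P',Q'\mid H,H)$ and its *alternative cost* is $K(P',Q'\mid P,Q)$. Small costs mean that samples from $(P',Q')$ are plausible under both $(H,H)$ and $(P,Q)$.

**Lemma 3.1.** *Suppose that the four likelihood ratios appearing in the costs are at most $M$, and let $c_M=3(1+\frac12\log M)^{1/2}$. If the null cost is at most $\frac12(s_\alpha-c_M)_+^2$ and the alternative cost is at most $\frac12(s_\zeta-c_M)_+^2$, then $\epsilon^*\ge w(P,Q)$ in every dimension.*

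*Proof.* Place all five laws on the first coordinate axis, so that $W_d=w$. Let $\mathbb P'$ be the law of the data under $(P',Q')$. Let $L$ be its likelihood ratio with respect to $(H,H)$, and let $a'$ be the null cost.

We use the elementary inequality
$$x\log^2x\le(2+\log M)(x\log x-x+1),\qquad0<x\le M.$$
It shows that under $\mathbb P'$ the variable $\log L$ has mean $a'$ and variance at most $(2+\log M)a'$.

Let $\phi$ have level $\alpha$. If $a'=0$, then $\mathbb P'(\phi=1)\le\alpha\le1/3$. Otherwise, Chebyshev's inequality gives
$$\mathbb P'(\phi=1)\le\tfrac19+\alpha\exp\big(a'+c_M\sqrt{2a'}\big)\le\tfrac19+e^{-c_M^2/2}<\tfrac13.$$
If the type II error at $(P,Q)$ were at most $\zeta$, the same argument would give $\mathbb P'(\phi=0)\le1/3$, a contradiction. ∎

**Theorem 3.1** (Lower bound). *For all $m,n,d,\alpha,\zeta$,*
$$\epsilon^*\ge\frac\tau\pi(s-8)_+(1-\tau s)_+.$$

*Proof.* Assume $\gamma=1-\tau s>0$. Let $P_h,Q_h$ have the densities
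$$1+\frac{h\sqrt2\cos\pi t}{m\tau},\qquad1-\frac{h\sqrt2\cos\pi t}{n\tau},\qquad t\in[0,1].\tag{2}$$
Their mixture with weights $m/N,n/N$ is uniform, so $w(P_h,Q_h)=|h|\tau/\pi$.

For $0\le h\le\gamma s$, the densities differ from $1$ by at most $\sqrt2\gamma(1-\gamma)$. They are therefore at least $\gamma^2$, and their ratios are at most $2.1$. Note that $c_{2.1}<4$. Since $\mathsf{KL}(p'\|p)\le\frac12\int(p'-p)^2/(p\wedge p')$, we have
$$K(P_{h'},Q_{h'}\mid P_h,Q_h)\le\frac{(h-h')^2}{2\gamma^2},\qquad h,h'\in[0,\gamma s].\tag{3}$$
Apply Lemma 3.1 to $(\mathsf U,P_{h'},Q_{h'},P_h,Q_h)$ with $h'=\gamma(s_\alpha-4)_+$ and $h=h'+\gamma(s_\zeta-4)_+$. ∎

### 3.2 Upper Bound

The two tail bounds give a matching guarantee for the permutation test.

**Theorem 3.2** (Upper bound). *If $8\tau s_\zeta<1$, then*
$$\epsilon_{\rm CvM}\le\frac\tau\pi\cdot\frac{s+4}{1-8\tau s_\zeta}.$$

*Proof.* Here $\tau<1/11$ and $s_{\alpha/2}\le s_\alpha+1/2$. By Theorem 2.1 and Lemma 2.2, the test rejects whenever $V$ exceeds
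$$\tau s_{\alpha/2}/\pi+\tau/\sqrt3+3\tau^2\le\tau(s_\alpha+4)/\pi.$$
Apply Theorem 2.2 with $y=s_\zeta$. ∎

**Corollary 3.1.** *If $\alpha\zeta\to0$ and $\log\{1/(\alpha\zeta)\}=o(m\wedge n)$, then $\epsilon^*\sim\epsilon_{\rm CvM}\sim\tau s/\pi$, uniformly in $d$.*

In particular, the constant $\pi$ in Theorem 2.1 cannot be increased.

*Remark 3.1.* The continuity assumption is needed for this constant. Replace $\mathsf U$ by a fair two-point law, and $\sqrt2\cos\pi t$ in (2) by a $\pm1$-valued function of mean zero. The distance (1) becomes $|h|\tau/\sqrt8$. When atoms are allowed, the same proof therefore gives Theorem 3.1 with $\sqrt8$ in place of $\pi$.

## 4 The Full Range of Error Probabilities

The formula $\tau s/\pi$ must eventually fail, since $\epsilon^*\le1/\sqrt3$. The following quantity replaces it.

**Definition 4.1** (Information radius). For $a,b\ge0$, let
$$r_{m,n}(a,b)=\sup\big\{w(P,Q):\ K(P',Q'\mid H,H)\le a,\ \ K(P',Q'\mid P,Q)\le b\big\},$$
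where the supremum is over all configurations.

The definition involves only laws on the real line.

**Theorem 4.1** (Minimax separation in the full range). *Put $r=r_{m,n}(\log\frac1\alpha,\log\frac1\zeta)$. Consider any sequence of parameters $(m,n,d,\alpha,\zeta)$ with $\alpha\zeta\to0$.*

*(a) We have $\epsilon^*/r\to1$.*

*(b) If also $\log(1/\zeta)=o(m\wedge n)$, then $\epsilon_{\rm CvM}/r\to1$.*

Part (b) places no restriction on how fast $\alpha$ decreases. When both errors are exponentially small, the proof of (a) uses a different test, which counts the directions in which a partition likelihood ratio is large. The next result shows that a different test is necessary.

**Proposition 4.1** (Non-optimality at exponentially small errors). *There is a constant $A>0$ such that, for $m=n$, $\alpha=e^{-An}$, $\zeta=e^{-n}$ and any $d$,*
$$\liminf_{n\to\infty}\epsilon_{\rm CvM}/\epsilon^*>1.$$

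Both results are proved in Appendix B.

## 5 Fixed Error Probabilities

We now return to the regime of KBW, in which $\alpha$ and $\zeta$ are fixed. Let $S=\sum_{j\ge2}\xi_j^2/j^2$, and let $q$ be the upper $\alpha$ quantile of $\xi_1^2+S$. Thus $q/\pi^2$ is the classical CvM critical value. It equals $0.3473$ for $\alpha=0.1$ and $0.46136$ for $\alpha=0.05$, to the digits shown (Anderson and Darling, 1952).

Define $\rho_->0$ by $\mathbb P(|\xi_1+\rho_-|\le z_{\alpha/2})=\zeta$, and put
$$\rho_+=\inf\Big\{\rho\ge\sqrt q+1/\sqrt q:\ \ \mathbb E\,\Phi\big(\sqrt{(q-S)\vee1}-\rho\big)\le\zeta\Big\}.$$

**Theorem 5.1** (Fixed error probabilities). *Fix $\alpha\le0.1$ and $\zeta\le1/3$. As $m\wedge n\to\infty$, with $d$ and $m/n$ varying arbitrarily,*
$$\rho_-\le\liminf\frac{\pi\epsilon^*}\tau\le\limsup\frac{\pi\epsilon_{\rm CvM}}\tau\le\rho_+.$$

The proof is in Appendix B.4. At the conventional error probabilities the two ends nearly coincide.

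**Corollary 5.1.** *For $\alpha=0.05$ and $\zeta=0.2$, we have $2.80<\rho_-\le\rho_+<2.83$. Hence $\limsup\epsilon_{\rm CvM}/\epsilon^*<1.011$.*

*Proof.* The first inequality holds because $\mathbb P(|\xi_1+2.80|\le z_{0.025})>0.2004$.

For the last, let $\rho=2.83$, which exceeds $\sqrt q+1/\sqrt q$. Put $g(x)=\Phi(\sqrt{x\vee1}-\rho)$. We have
$$\bar x:=q-\mathbb ES\in(3.90,3.91),\qquad g(\bar x)<0.197,\qquad\mathrm{Var}\,S=2(\pi^4/90-1)<0.165.$$
For $u=\sqrt x>1$,
$$g''(x)=\frac{\varphi(\rho-u)}{4u^3}\{u(\rho-u)-1\}.\tag{4}$$
The function $\varphi(\rho-u)/u^3$ is decreasing, so $g''\le\varphi(1.83)(\rho^2/4-1)/4<0.02$.

The jump of $g'$ at $1$ is less than $0.04$, and $(1-x)_+\le(x-\bar x)^2/11.6$. Consequently
$$g(x)\le g(\bar x)+g'(\bar x)(x-\bar x)+0.014(x-\bar x)^2.$$
This gives $\mathbb Eg(q-S)<0.197+0.014\cdot0.165<0.2$. ∎

## 6 Concluding Remarks

We have determined the minimax separation in the multivariate CvM-distance to first order whenever at least one error probability tends to zero. In that limit, the problem is no harder in any dimension than on the line.

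We have not determined the exact limiting constant for fixed $\alpha$ and $\zeta$, which Theorem 5.1 only brackets. We expect that this constant is also independent of the dimension, but we have no proof. We also do not know whether $\sqrt8$ is the sharp constant when atoms are allowed.

## References

- Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6.
- Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain "goodness of fit" criteria based on stochastic processes. *Ann. Math. Statist.* 23.
- Bakirov, N. K. (1995). Comparison theorems for distribution functions of quadratic forms in Gaussian vectors. *Theory Probab. Appl.* 40.
- Banerjee, B. and Ghosh, A. K. (2022). On high dimensional behaviour of some two-sample tests based on ball divergence. arXiv:2212.08566.
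- Bobkov, S. G. and Götze, F. (2010). Concentration of empirical distribution functions with applications to non-i.i.d. models. *Bernoulli* 16.
- Émery, M. and Yukich, J. E. (1987). A simple proof of the logarithmic Sobolev inequality on the circle. *Séminaire de Probabilités* 21.
- Ermakov, M. S. (1993). Large deviations for empirical probability measures and statistical tests. *Zap. Nauchn. Sem. POMI* 207.
- Ermakov, M. S. (1995). Asymptotic minimaxity of tests of the Kolmogorov and omega-square types. *Theory Probab. Appl.* 40.
- Escanciano, J. C. (2006). A consistent diagnostic test for regression models using projections. *Econometric Theory* 22.
- Ghang, W., Martin, Z. and Waruhiu, S. (2014). The sharp log-Sobolev inequality on a compact interval. *Involve* 7.
- Grootveld, A., Chen, B. and Gandikota, V. (2026). Asymptotically optimal tests for one- and two-sample problems. arXiv:2601.11727.
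- Gutman, M. (1989). Asymptotically optimal classification for multiple tests with empirically observed statistics. *IEEE Trans. Inform. Theory* 35.
- Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5.
- Heller, R., Heller, Y., Kaufman, S., Brill, B. and Gorfine, M. (2016). Consistent distribution-free K-sample and independence tests for univariate random variables. *J. Mach. Learn. Res.* 17.
- Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36.
- Kim, I., Balakrishnan, S. and Wasserman, L. (2020). Robust multivariate nonparametric tests via projection averaging. *Ann. Statist.* 48. arXiv:1803.00715.
- Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* 50.
- Kim, I. and Schrab, A. (2023). Differentially private permutation tests. arXiv:2310.19043.
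- Ledoux, M. (2001). *The Concentration of Measure Phenomenon.* AMS.
- Maillard, G. and Saumard, A. (2026). Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415.
- Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Nikitin, Ya. (1995). *Asymptotic Efficiency of Nonparametric Tests.* Cambridge University Press.
- Roosta-Khorasani, F. and Székely, G. J. (2015). Schur properties of convolutions of gamma random variables. *Metrika* 78. arXiv:1601.04731.

## A Auxiliary Lemmas

The first lemma collects properties of the information radius.

**Lemma A.1.** *Let $m\le n$.*

*(a) Let $\delta\in(0,1)$. Any configuration can be modified so that both costs are multiplied by at most $1-\delta$, the value is multiplied by at least $(1-\delta)^{3/2}$, and the four likelihood ratios are at most $2/\delta$.*

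*(b) We have $r_{m,n}(a,b)\ge(1-e^{-(a\vee b)/m})/\sqrt3$.*

*(c) Suppose that $m\to\infty$, $a+b=O(m)$ and $|a-a'|+|b-b'|=o(m)$. Then $r_{m,n}(a,b)-r_{m,n}(a',b')\to0$. Moreover, $r_{m,n'}(a,b)\le r_{m,n}(a,b)+o(1)$ for $n'=n\wedge m^2$.*

*Proof.* (a) Replace each of the five laws $R$ by $(1-\delta)R+\delta(P'+Q')/2$. The claim about the costs follows from joint convexity of $\mathsf{KL}$. The claim about the value follows from $w^2=\int(F-G)^2dG$, and the bound on the ratios is immediate.

(b) Let $L$ be uniform on $[-1,0]$ and let $\eta=e^{-(a\vee b)/m}$. If $a\ge b$, take $P=P'=L$ and $Q=Q'=H=\eta L+(1-\eta)\mathsf U$. If $a<b$, take $H=P'=Q'=Q=\mathsf U$ and $P=(1-\eta)L+\eta\mathsf U$.

(c) Pass to a subsequence on which $a/m\to A$ and $b/m\to B$, and take a configuration feasible for $(a,b)$. We repeatedly use Pinsker's inequality and Lemma 2.1(c). If $A=B=0$, its value tends to zero. If $B=0<A$, replace $(P,Q)$ by $(P',Q')$. This makes the alternative cost zero and changes the value by $o(1)$.

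If $A=0<B$, the total variation distance $\eta$ between $P'$ and $Q'$ tends to zero. Write $P'+\eta R=Q'+\eta R'$ with continuous probability laws $R,R'$. Put $\theta=1/(1+\eta)$, $\tilde P=\theta(P+\eta R)$ and $P^\circ=\theta(P'+\eta R)=\theta(Q'+\eta R')$. The standard bounds for the divergence of a mixture give
$$\theta\,\mathsf{KL}(Q'\|\tilde P)-\mathsf h(\theta)\le\mathsf{KL}(P^\circ\|\tilde P)\le\theta\,\mathsf{KL}(P'\|P).$$
Thus $(Q',Q',Q',\tilde P,Q)$ has null cost zero and alternative cost at most $b+o(m)$. Its value differs from the original by $o(1)$.

In all cases with $A+B>0$, each cost is now either zero or at most $1+o(1)$ times its target $a'$ or $b'$. Applying (a) with $\delta\to0$ gives $r_{m,n}(a',b')\ge r_{m,n}(a,b)-o(1)$. The reverse inequality is symmetric.

Finally, suppose $n'=m^2<n$. A feasible configuration for $(m,n')$ has $\mathsf{KL}(Q'\|H)+\mathsf{KL}(Q'\|Q)=O(1/m)$. Replacing $Q'$ and $Q$ by $H$ makes it feasible for $(m,n)$ and changes its value by $o(1)$. ∎

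The remaining lemmas are used for Theorem 5.1. We call a covariance operator *dominated* if its eigenvalues $\nu_1\ge\nu_2\ge\cdots$ satisfy $\sum_{j\le k}\nu_j\le\sum_{j\le k}j^{-2}$ for all $k$.

**Lemma A.2.** *Let $Z$ be a centered random element of $\mathcal H$. Suppose that, for almost every $\beta$, the covariance of $Z(\beta,\cdot)$ is at most that of $\pi$ times a Brownian bridge, in the operator order. Then the covariance of $Z$ is dominated.*

*Proof.* The sum of the $k$ largest eigenvalues is the supremum of $\sum_{j\le k}\|\mathbb E[g_jZ]\|^2$ over orthonormal real random variables $g_1,\dots,g_k$. This expression is an integral over $\beta$. Each integrand is at most $\sum_{j\le k}j^{-2}$, because the bridge has eigenvalues $(\pi j)^{-2}$. ∎

**Lemma A.3.** *Let $Z=\sum_i\chi_i$ be a finite sum of independent centered elements of $\mathcal H$, and let $\Gamma$ be centered Gaussian with the same covariance. For $\mu\in\mathcal H$ and $0<x<x'$,*
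$$\mathbb P(\|\mu+Z\|^2\le x)\le\mathbb P(\|\mu+\Gamma\|^2\le x')+C\sum_i\mathbb E\|\chi_i\|^3.$$
*The same holds with $Z$ and $\Gamma$ interchanged. The constant $C$ depends only on $x$ and $x'$.*

*Proof.* Choose a smooth $\psi$ between the indicators of $(-\infty,x]$ and $(-\infty,x']$. The third derivative of $z\mapsto\psi(\|z\|^2)$ is bounded in terms of $x,x'$ alone. Replace the $\chi_i$ by Gaussian elements one at a time, as in Lindeberg's method. The third moment of each Gaussian element is at most a universal multiple of $(\mathbb E\|\chi_i\|^2)^{3/2}\le\mathbb E\|\chi_i\|^3$. ∎

**Lemma A.4.** *Let $\Gamma$ be centered Gaussian with a dominated covariance of trace $\pi^2/6$. If $x\ge1$ and $\rho=\|\mu\|\ge\sqrt x+1/\sqrt x$, then*
$$\mathbb P(\|\mu+\Gamma\|^2\le x)\le\mathbb E\,\Phi\big(\sqrt{(x-S)\vee1}-\rho\big).$$

*Proof.* Put $e=\mu/\rho$ and $\eta=\langle e,\Gamma\rangle$. The variance of $\eta$ is at most $\nu_1\le1$. Write $\Gamma=\eta(e+e')+\Gamma'$, where $e'$ is deterministic, $\Gamma'$ is independent of $\eta$, and both are orthogonal to $e$. The covariance of $\Gamma'$ differs from that of $\Gamma$ by rank at most one, so its $j$th eigenvalue is at least $\nu_{j+1}$.

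Anderson's (1955) inequality says that shifting a ball away from the origin cannot increase its centered Gaussian measure. We apply it conditionally on $\eta$ to
$$\|\mu+\Gamma\|^2=(\rho+\eta)^2+\|\eta e'+\Gamma'\|^2.$$
With $g(u)=\Phi(\sqrt{u\vee1}-\rho)$, we have $\mathbb P((\rho+\eta)^2\le u)\le g(u)$ for $u\le x$. Hence
$$\mathbb P(\|\mu+\Gamma\|^2\le x)\le\psi(\nu_2,\nu_3,\dots):=\mathbb E\,g\Big(x-\sum_{j\ge2}\nu_j\xi_j^2\Big).$$
By (4) and the condition on $\rho$, the function $g$ is nondecreasing and convex on $(-\infty,x]$. Thus $\psi$ is symmetric, convex, nonincreasing and $\ell^1$-Lipschitz on nonnegative sequences.

Domination and equality of the traces give $\sum_{j\ge k}\nu_j\ge\sum_{j\ge k}j^{-2}$ for all $k$. Form $y^{(J)}$ from $(2^{-2},\dots,J^{-2})$ by removing total mass $\sum_{j>J}\nu_j$, starting from the last coordinate. For every $i$, the sum of the $i$ smallest coordinates of $(\nu_2,\dots,\nu_J)$ is then at least the corresponding sum for $y^{(J)}$. Symmetric, convex, nonincreasing functions respect this weak majorization (Marshall, Olkin and Arnold, 2011, 3.A.8). Therefore $\psi(\nu_2,\dots,\nu_J)\le\psi(y^{(J)})$. Let $J\to\infty$. ∎

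## B Proofs

### B.1 Proof of Theorem 2.2

**Step 1. One sample.** Let $P$ satisfy the continuity assumption, let $Q$ be arbitrary, and put $W=W_d(P,Q)$. We claim that, for $0\le\theta\le m$,
$$\log\mathbb Ee^{-\theta W_d(\hat P,Q)}\le-\theta W\Big(1-\frac{9\theta}{4m}\Big)+\frac{\theta^2}{2\pi^2m}\Big(1+\frac\theta{2m}\Big).\tag{5}$$
We may assume $W>0$. Let $f_\beta$ be the distribution function of $T_\beta=G_\beta(\beta^\top X)$, and put
$$D_\beta(t)=f_\beta(t)-t,\qquad w_\beta=\|D_\beta\|_2,\qquad\Psi_\beta(u)=\int_u^1D_\beta(t)\,dt.$$
Lemma 2.1(a) and the Cauchy–Schwarz inequality in $\mathcal H$ give
$$W_d(\hat P,Q)\ge W+\frac1m\sum_i\{\psi(X_i)-\mathbb E\psi(X)\},\qquad\psi(X)=\frac1W\int\Psi_\beta(T_\beta)\,d\lambda.$$
The oscillation of $\Psi_\beta$ is at most $w_\beta$, so that of $\psi$ is at most $1$.

Let $c=\int_0^1\Psi_\beta$. Integration by parts and Wirtinger's inequality yield
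$$\mathbb E(\Psi_\beta(T_\beta)-c)^2=\int_0^1(\Psi_\beta-c)^2+2\int_0^1(\Psi_\beta-c)D_\beta^2\le\frac{w_\beta^2}{\pi^2}+2w_\beta^3\le\Big(\frac{w_\beta}\pi+\pi w_\beta^2\Big)^2.$$
By Minkowski's inequality,
$$\mathrm{Var}\,\psi(X)\le\min\{1/4,\ (1/\pi+\pi W)^2\}\le\pi^{-2}+3W.$$
A centered variable bounded by $1$, with variance $\sigma^2$, has logarithmic moment generating function at most $\sigma^2(e^u-1-u)\le\sigma^2\frac{u^2}2(1+\frac u2)$ for $0\le u\le1$. Taking $u=\theta/m$ proves (5).

**Step 2. Two samples.** Now let $W=W_d(P,Q)$ for the given pair, and suppose $\theta\tau^2\le4/9$. Apply (5) to $(P,\hat Q)$ conditionally on the $Y$ sample. Then apply it to $(Q,P)$, with $\theta(1-9\theta/(4m))$ in place of $\theta$. This gives
$$\log\mathbb Ee^{-\theta V}\le-\theta W\Big(1-\frac94\theta\tau^2\Big)+\frac{\theta^2\tau^2}{2\pi^2}\Big(1+\frac{\theta\tau^2}2\Big).$$
The theorem is trivial unless $8\tau y<1$ and $W\ge\tau y/\pi$. In that case take $\theta=\pi y/\tau$. By Markov's inequality, with probability at least $1-e^{-y^2/2}$,
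$$V>W\Big(1-\frac{9\pi}4\tau y\Big)-\frac{\tau y}\pi\Big(1+\frac\pi4\tau y\Big)\ge(1-8\tau y)W-\frac{\tau y}\pi.\qquad∎$$

### B.2 Proof of Theorem 4.1

Assume $m\le n$, and put $a=\log(1/\alpha)$ and $b=\log(1/\zeta)$. Passing to a subsequence, we may suppose that $(a+b)/m\to L\in[0,\infty]$. Lemmas 3.1 and A.1(a) show that, for every $\delta\in(0,1)$ and $c=c_{2/\delta}$,
$$\epsilon^*\ge(1-\delta)^{3/2}\,r_{m,n}\Big(\tfrac12(s_\alpha-c)_+^2,\ \tfrac12(s_\zeta-c)_+^2\Big).\tag{6}$$

**Step 1. The extreme cases.** If $L=\infty$, then (6) and Lemma A.1(b) show that $r$, $\epsilon^*$ and $\epsilon_{\rm CvM}$ all tend to $1/\sqrt3$.

If $L=0$, Corollary 3.1 gives $\epsilon^*\sim\epsilon_{\rm CvM}\sim\tau s/\pi$. Taking $h'=\gamma s_\alpha$ and $h=\gamma s$ in (3) gives $r\ge(1-\tau s)\tau s/\pi$. For the reverse bound, apply (6) and Theorem 3.2 at the error probabilities corresponding to $s_\alpha+c$ and $s_\zeta+c$. Letting $\delta\to0$ gives $r\le(1+o(1))\tau s/\pi$.

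From now on $0<L<\infty$. Then $m\to\infty$, and $r$ is bounded away from zero by Lemma A.1(b). Also $\epsilon^*\ge r-o(1)$ by (6) and Lemma A.1(c). It remains to prove the upper bounds.

**Step 2. A test and its level.** Keep only the first $n'=n\wedge m^2$ observations of the second sample. In Steps 2–4, $K$ refers to the sample sizes $(m,n')$. Put
$$N'=m+n',\qquad k=\lceil\sqrt m\,\rceil,\qquad u=2k\log(N'+1)+\log(2k)=o(m).$$
By Lemma A.1(c),
$$r':=r_{m,n'}(a+u,b+u)\le r+o(1).$$

For a direction $\beta$ and a partition of $\mathbb R$ into $k$ intervals, let $\hat p,\hat q,\hat h$ be the cell frequencies of the two projected samples and of their union. Let $J_\beta$ be the maximum of $K(\hat p,\hat q\mid\hat h,\hat h)$ over all such partitions. The test rejects when
$$\lambda\{\beta:J_\beta>a+u\}\ge1/k.$$

Under $H_0$ the labels are in uniformly random order. Fix a partition of the ranks into cells of sizes $N_j$. The probability that the cells contain $m_1,\dots,m_k$ observations of the first sample is
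$$\prod_j\binom{N_j}{m_j}\Big/\binom{N'}m\le(N'+1)\exp\{-K(\hat p,\hat q\mid\hat h,\hat h)\}.$$
There are at most $(N'+1)^{k-1}$ rank partitions, and at most as many count vectors for each. Therefore
$$\mathbb P_0(J_\beta>a+u)\le\alpha/(2k).\tag{7}$$
By Markov's inequality the test has level $\alpha$.

**Step 3. Its power.** Suppose $W_d^2>r'^2+13/k$. Call $\beta$ *good* if $w^2(P_\beta,Q_\beta)>r'^2+12/k$. Since $w^2\le1/3$, the good directions have measure at least $2/k$.

Fix a good $\beta$. Cut $\mathbb R$ into $k$ intervals of equal mass under $(P_\beta+Q_\beta)/2$, and let $M_1,\dots,M_k$ be the conditional laws of this mixture on the intervals. Let $p,q$ be the cell probabilities under $P_\beta,Q_\beta$.

Identify each probability vector $v$ with the continuous law $\sum_jv_jM_j$. This preserves divergences. It changes $F_\beta$ and $G_\beta$ by at most $2/k$ each, so Lemma 2.1(c) gives $w(p,q)>r'$. Thus $(\hat h,\hat p,\hat q,p,q)$ is not feasible for $r'$. In particular, $J_\beta\le a+u$ forces $K(\hat p,\hat q\mid p,q)>b+u$.

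Each possible value of $(\hat p,\hat q)$ has probability at most $\exp\{-K(\hat p,\hat q\mid p,q)\}$, and there are at most $(N'+1)^{2k}$ values. Hence $\mathbb P(J_\beta\le a+u)\le\zeta/2$.

If the test accepts, then $J_\beta\le a+u$ on at least half of the good directions. By Markov's inequality this has probability at most $\zeta$. Therefore $(\epsilon^*)^2\le r'^2+13/k$, which proves (a).

**Step 4. The CvM test.** Consider first univariate samples under $H_0$, and let $J$ be the statistic of Step 2. Choose a partition in which every cell has frequency at most $4/k$ in each retained sample. Spreading the frequencies continuously over the cells gives a configuration $(\hat h,\hat p,\hat q,\hat p,\hat q)$ with null cost at most $J$ and alternative cost zero. By Lemma 2.1(c), the squared statistic of the retained samples is at most $r_{m,n'}^2(J,0)+24/k$.

If $n'<n$, we use the inequality $\mathbb P(\|\hat G-G\|_\infty>x)\le2e^{-2nx^2}$ (Massart, 1990) for the full and the retained second sample. It shows that restoring the discarded observations changes the squared statistic by at most $6m^{-1/4}$, except with probability $4e^{-2m^{3/2}}$.

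Put $v^2=r'^2+24/k+6m^{-1/4}$. Since $a=O(m)$, (7) shows that the univariate null statistic exceeds $v$ with probability at most $\alpha/k$ for large $m$.

In dimension $d$, the event $V^2>v^2+1/k$ forces $w(\hat P_\beta,\hat Q_\beta)>v$ on a set of directions of measure at least $1/k$. Hence $\mathbb P_\varpi(V^2>v^2+1/k)\le\alpha$. If $b=o(m)$, then $\tau s_\zeta\to0$, and Lemma 2.2 and Theorem 2.2 give $\epsilon_{\rm CvM}\le r+o(1)$. This proves (b). ∎

### B.3 Proof of Proposition 4.1

Fix a small $\gamma>0$ and take $\alpha=4^{-(1-\gamma)n}$. Call $\frac13-w^2$ the *deficit* of a pair of laws. We compute it by Lemma 2.1(a).

**Step 1. The CvM test.** It suffices to consider data on a line. Let $j=\lceil2\gamma n\rceil$. Consider the label sequences that begin with $n-j$ labels $X$ and end with $n-j$ labels $Y$. For large $n$, their total permutation probability is $\binom{2j}j/\binom{2n}n>\alpha$, and each has deficit at most $2(j/n)^2\le9\gamma^2$. By Lemma 2.2, the test accepts every sample whose deficit exceeds $9\gamma^2$.

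Let $Q=\mathsf U$ and $\delta=\exp\{-1/(11\gamma^2)\}$. Let $P$ put mass $1-\delta$ uniformly on $[-1,0]$ and mass $\delta$ uniformly on $[1,2]$. This pair has deficit at most $\delta$.

Put $l=\lceil10\gamma^2n\rceil$. Exactly $l$ of the $X_i$ fall in $[1,2]$ with probability at least $\delta^l(1-\delta)^n>e^{-n}$. The sample deficit is then $(l/n)(1-l/n)>9\gamma^2$. Therefore $\epsilon_{\rm CvM}^2\ge\frac13-\delta$.

**Step 2. The information radius.** Take a feasible configuration and a Borel set $I$, and put $\omega=P'(I^c)+Q'(I)$. Fano's inequality gives
$$2(1-\gamma)\log2\ge\mathsf{KL}(P'\|H)+\mathsf{KL}(Q'\|H)\ge2\log2-2\mathsf h(\omega/2).$$
Thus $\omega\ge\gamma^{3/2}$ when $\gamma$ is small. Data processing gives
$$1\ge\mathsf{KL}(P'\|P)+\mathsf{KL}(Q'\|Q)\ge\omega\log\frac1{P(I^c)+Q(I)}-2\log2.$$
Since $I$ is arbitrary, $\|F-G\|_\infty\le1-\eta$, where $\eta=\exp(-3\gamma^{-3/2})$.

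The set where $|F+G-1|\le\eta/2$ has $(P+Q)$-mass $\eta$. On it, both $F$ and $G$ lie in $[\eta/4,1-\eta/4]$. The deficit is therefore at least $\eta^2/8$, so $r^2\le\frac13-\eta^2/8$. For small $\gamma$ we have $\eta^2/8>\delta$, and Theorem 4.1(a) completes the proof. ∎

### B.4 Proof of Theorem 5.1

**Step 1. The lower bound.** Fix $h<\rho_-$ with $h>0$, and consider the alternatives $(P_{\pm h},Q_{\pm h})$ of (2). Under the uniform null, Taylor expansion and the central limit theorem show that their average likelihood ratio $\bar L$ converges in law to $e^{-h^2/2}\cosh(h\xi_1)$.

For every $c>0$, the average power of a level $\alpha$ test is at most
$$c\alpha+\mathbb E_0(\bar L-c)_+=c\alpha+1-\mathbb E_0(\bar L\wedge c).$$
With $c=e^{-h^2/2}\cosh(hz_{\alpha/2})$, this converges to $\mathbb P(|\xi_1+h|>z_{\alpha/2})<1-\zeta$. Hence $\epsilon^*\ge h\tau/\pi$ eventually.

**Step 2. The critical value.** Fix the pooled data. Let $R_{\beta i}$ be the rank of the $i$th point in direction $\beta$, and let $\ell_i$ indicate that it is labelled $X$. Put
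$$v_i(\beta,t)=\min\{1,(Nt-R_{\beta i}+1)_+\}-t.$$
Then $\|v_i\|\le1$ and $\sum_iv_i=0$. Spreading the observation of rank $R$ uniformly over $((R-1)/N,R/N)$ does not change $w$. Lemma 2.1(b) therefore gives $V=\tau^2\|\sum_i\ell_iv_i\|$.

Following Hájek (1960), start from independent Bernoulli$(m/N)$ variables $\ell_i'$, and obtain $\ell$ by switching $|\sum_i\ell'_i-m|$ of them at random. Given $\sum_i\ell_i'$, the switched indices form a uniformly random subset. Hence
$$\mathbb E\Big\|\sum_i(\ell_i-\ell_i')v_i\Big\|^2\le\mathbb E\Big|\sum_i\ell'_i-m\Big|\le1/\tau.$$
Uniformly in the data, it follows that
$$\pi V/\tau=\|Z\|+O_{\mathbb P}(\tau^{1/2}),\qquad Z=\pi\tau\sum_i(\ell_i'-m/N)v_i.$$

The third moments of the summands add up to $O(\tau)$. The covariance of $Z$ is that of $\pi v_I$, with $I$ uniform on $\{1,\dots,N\}$. For fixed $\beta$, $v_I(\beta,\cdot)$ is distributed as the conditional expectation of $t\mapsto\mathbf 1\{T\le t\}-t$ given $\lceil NT\rceil$, where $T\sim\mathsf U$. So the covariance of $Z$ is dominated, by Lemma A.2.

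We now use Bakirov's (1995) theorem, in the form of Roosta-Khorasani and Székely (2015, Corollary 3). For a dominated sequence $(\nu_j)$, it states that
$$\mathbb P\Big(\sum_j\nu_j\xi_j^2\ge x\Big)\le\mathbb P(\xi_1^2+S\ge x)\qquad\text{for all }x>2\sum_jj^{-2}=\pi^2/3.$$
Since $\alpha\le0.1$, we have $q>\pi^2/3$. Lemmas A.3 and 2.2 now give the following. For every $q_1>q$ and all sufficiently large $m\wedge n$, the test rejects whenever $\pi^2V^2/\tau^2>q_1$.

**Step 3. Linearization under alternatives.** Suppose $W=W_d(P,Q)=O(\tau)$. Fix $\beta$ and suppress it from the notation. Put $A=\hat F-G$ and $B=\hat G-G$. Expanding the definition of $w^2$ and integrating by parts gives
$$w^2(\hat P,\hat Q)=\int(\hat F-\hat G)^2dG+\int A^2\,dB+\int B^2\,d(\hat F-F)+\int B^2\,d(F-G).\tag{8}$$
We bound the last three terms, writing $w=w(P_\beta,Q_\beta)$ and $C$ for universal constants.

By Lemma 2.1(b), $\int(F-G)^4dG\le Cw^{10/3}$. Conditioning on one sample and computing a variance gives
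$$\mathbb E\Big|\int A^2dB\Big|\le\frac{C(w^{5/3}+m^{-1})}{\sqrt n},\qquad\mathbb E\Big|\int B^2d(\hat F-F)\Big|\le\frac C{n\sqrt m}.$$
Next, write $B=B_0\circ G$, where $B_0$ is a centered uniform empirical distribution function. The last term of (8) is $\int\{B_0^2(G)-B_0^2(F)\}\,dF$. By Cauchy–Schwarz, $\mathbb E|B_0^2(t)-B_0^2(t')|\le|t-t'|^{1/2}/n$. So this term has mean absolute value at most $w^{1/2}/n$.

After integration over $\beta$, Jensen's inequality bounds the mean absolute value of the three terms by
$$C(\tau W^{5/3}+\tau^3+\tau^2W^{1/2})=o(\tau^2).$$

The integral over $\beta$ of the first term of (8) is the squared norm in $\mathcal H$ of
$$D_\beta(t)+\frac1m\sum_i\big[\mathbf 1\{G_\beta(\beta^\top X_i)\le t\}-f_\beta(t)\big]-\frac1n\sum_j\big[\mathbf 1\{G_\beta(\beta^\top Y_j)\le t\}-t\big],$$
with $D_\beta,f_\beta$ as in Appendix B.1. Replace the summands of the first sum by $\mathbf 1\{F_\beta(\beta^\top X_i)\le t\}-t$. The mean squared error is at most
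$$\frac1m\iint|F_\beta-G_\beta|\,dF_\beta\,d\lambda\le\frac Wm=o(\tau^2).$$
Consequently
$$\pi V/\tau=\|\mu+Z\|+o_{\mathbb P}(1),\qquad\|\mu\|=\pi W/\tau.$$
Here $Z$ is a sum of independent centered elements whose third moments add up to $O(\tau)$. For almost every $\beta$, $Z(\beta,\cdot)$ has exactly the covariance of $\pi$ times a Brownian bridge. The covariance of $Z$ is thus dominated and has trace $\pi^2/6$.

**Step 4. Conclusion.** Fix $\rho>\rho_+$. Choose $q_2>q_1>q$ so that
$$\rho\ge\sqrt{q_2}+1/\sqrt{q_2}\qquad\text{and}\qquad\mathbb E\,\Phi\big(\sqrt{(q_2-S)\vee1}-\rho\big)<\zeta.$$
Suppose that, along a subsequence, there were alternatives with $\pi W/\tau\ge\rho$ and type II error greater than $\zeta$. Theorem 3.2 would force $W=O(\tau)$. By Steps 2 and 3 and Lemmas A.3 and A.4, the type II error would then be at most
$$\mathbb P(\pi^2V^2/\tau^2\le q_1)\le\mathbb E\,\Phi\big(\sqrt{(q_2-S)\vee1}-\rho\big)+o(1),$$
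which is eventually less than $\zeta$. This contradiction shows that $\limsup\pi\epsilon_{\rm CvM}/\tau\le\rho$. Letting $\rho\downarrow\rho_+$ completes the proof. ∎
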